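\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\alg}{^{\mathrm{alg}}}

\begin{document}

\title{Integer-valued polynomials and $p$-adic imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
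\maketitle

\begin{abstract}
We give a short proof of the theorem of Hrushovski, Martin and Rideau that $p$-adic fields eliminate imaginaries, uniformly in $p$, once sorts for lattices are added. For fixed $p$, an equivalence class is coded by the polynomials of bounded degree that are integer-valued on it. This follows from quantifier elimination by a convexity argument in the value group, and needs no constants, even for finite extensions of $\Q_p$. For ultraproducts, the same argument leaves a definable subset of a vector space over the residue field, which we code by a single Puiseux expansion. The model theory of algebraically closed valued fields is not used.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of definable quotients in $p$-adic fields. A theory \emph{eliminates imaginaries} if every $\emptyset$-definable equivalence relation can be written as $f(x)=f(y)$ for a $\emptyset$-definable function $f$. The field $\Q_p$ lacks this property: its value group is a countably infinite quotient, whereas infinite definable subsets of $\Q_p^n$ are uncountable. Let $\LL$ be the language that has, besides the field, a sort $S_n=\GL_n(\Q_p)/\GL_n(\Z_p)$ of lattices for each $n$. Hrushovski, Martin and Rideau \cite{HMR} showed that no other quotients are needed.

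\begin{theorem}\label{thm:intro1}
Imaginaries of $\Q_p$ can be eliminated in $\LL$, and so can those of each finite extension of $\Q_p$.
\end{theorem}

\noindent For finite extensions, \cite{HMR} adds either a constant or Galois-twisted sorts. The proof below needs neither. The second main theorem of \cite{HMR} makes the elimination uniform in $p$.

\begin{theorem}\label{thm:intro2}
After suitable constants are named, imaginaries of a non-principal ultraproduct $\prod_p\Q_p/\mathcal U$ can be eliminated in $\LL$.
\end{theorem}

\noindent The precise statement is Theorem~\ref{thm:PL}. It covers all pseudo-local fields of residue characteristic zero, with the same constants as in \cite{HMR}. Our purpose is to give direct proofs of both theorems. We do not revisit their applications to zeta functions.

The original proofs start from the theorem of Haskell, Hrushovski and Macpherson on imaginaries in algebraically closed valued fields \cite{HHM}. They transfer it by a criterion involving germs of functions on invariant types, which is checked by classifying unary types over imaginary parameters. Ultraproducts also require the imaginaries of the leading term structure and a separate treatment of finite imaginaries. Hrushovski \cite{HruACVF} and Johnson \cite{Joh} have shortened the proof of the theorem of \cite{HHM}, but this leaves the transfer untouched. Hils and Rideau-Kikuchi \cite{HR} obtained another proof of Theorem~\ref{thm:intro2} by combining a general Ax--Kochen--Ershov principle, proved using invariant types, with Hrushovski's results on linear structures \cite{HruGpd}. Their principle assumes that the residue field is infinite, so it does not give Theorem~\ref{thm:intro1}.

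We work instead with a whole equivalence class $X\subseteq\OO^n$ at once, where $\OO$ is the valuation ring of a model $K$. Consider
\[
\Int(X)=\{f\in K[x_1,\dots,x_n] : f(X)\subseteq\OO\}.
\]
In each degree, this ring is described by a matrix and a lattice. It does not determine $X$ among all definable sets, but it only has to distinguish $X$ from the other classes, and these are \emph{disjoint} from $X$. Now membership in $X$ depends only on the leading terms of finitely many polynomials $f_i$. Choose $a\in X$ so that the tuple of valuations of the $f_i(a)$ is a vertex of the set of all such tuples. Then suitable monomials in the ratios $f_i/f_i(a)$ are integer-valued on $X$, and congruences on their values force a point to lie in $X$ (Proposition~\ref{prop:peak}). If the residue field is finite, congruences can themselves be detected by integer-valued polynomials, and Theorem~\ref{thm:intro1} follows. If it is pseudo-finite, it remains to code a definable subset of the reduction of a lattice. We do this by one valuation on a polynomial ring (Proposition~\ref{prop:linear}). Neither case involves an induction on the number of variables or a separate coding of finite sets of lattices.

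Several ingredients have precedents. Spaces of polynomials serve as codes for Zariski closed sets in \cite{Poi}, valuations on such spaces code definable types in \cite{Joh}, and modules of polynomials code finite sets of balls in \cite{HHM,Vic}. The parity argument in Lemma~\ref{lem:vertex} is familiar from integer programming (cf.\ \cite{Doi}). Lemma~\ref{lem:Q} is a classical step towards the $p$-adic Stone--Weierstrass theorem (see \cite{CC}). The strategy of reducing to vector spaces over the residue field is that of \cite{HruGpd,HR}, and Proposition~\ref{prop:linear} replaces the appeal to linear structures. In its proof, we place Puiseux series inside a pseudo-finite field as Beyarslan and Hrushovski do \cite{BH}. The generic triangular matrix used there is a residue field analogue of the translation-invariant type in \cite[Section~3]{HMR}.

Section~\ref{sec:elim} contains the precise statements and the consequences of quantifier elimination that we use. Section~\ref{sec:int} is common to the two theorems. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:padic} and Theorem~\ref{thm:intro2} in Section~\ref{sec:asymp}.

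\section{Elimination of imaginaries}\label{sec:elim}

\subsection{Definitions}

Let $(K,v)$ be a valued field, with valuation ring $\OO$, maximal ideal $\mm$, residue map $\res\colon\OO\to k$ and value group $\Gamma$. We always assume that $K$ is henselian of characteristic zero and that $\Gamma$ is a $\Z$-group, that is, elementarily equivalent to $(\Z,+,<)$. Thus $\mm=\pi\OO$ for some \emph{uniformizer} $\pi$. A \emph{lattice} in $K^n$ is a free $\OO$-submodule of rank $n$. The language $\LL$, called $\LL_{\mathcal G}^-$ in \cite{HMR}, consists of the ring $K$, the sets $S_n=\GL_n(K)/\GL_n(\OO)$ of lattices, and the projections $\GL_n(K)\to S_n$.

``Definable'' means definable with parameters. In proofs, $K$ is sufficiently saturated and homogeneous, and automorphisms fix any constants that have been named. A countable subset of $K\cup\bigcup_nS_n$ \emph{codes} an imaginary $e$ if the automorphisms fixing it pointwise are exactly those fixing $e$. In that case $e$ is interdefinable with a finite part of it. By the usual compactness argument, a theory of such fields eliminates imaginaries if all imaginaries are coded in each of its completions.

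Every element of $K$ is a quotient of two elements of $\OO$. So every imaginary $e$ is a value of a $\emptyset$-definable map on a subset of some $\OO^n$. The fiber $X$ over $e$ is a nonempty definable subset of $\OO^n$, and for every automorphism $\sigma$,
\begin{equation}\label{eq:class}
\sigma(e)=e\iff\sigma(X)=X\iff\sigma(X)\cap X\neq\emptyset.
\end{equation}
We call $X$ a \emph{class representing} $e$.

\subsection{The two theorems}

We call $K$ \emph{$p$-adic} if it is elementarily equivalent to a finite extension of $\Q_p$, and \emph{pseudo-local} if $k$ is pseudo-finite of characteristic zero.

\begin{theorem}\label{thm:Qp}
The $\LL$-theory of a $p$-adic field eliminates imaginaries.
\end{theorem}

\begin{theorem}\label{thm:PL}
Let $K$ be pseudo-local, let $F$ be a subfield and let $k_0=\res(F\cap\OO)$. Suppose that
\begin{enumerate}
\item[(a)] $K^\times=F^\times(K^\times)^N$ for every $N\geq1$;
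\item[(b)] $k\alg$ is the compositum of $k$ and $k_0\alg$.
\end{enumerate}
Then the theory of $K$ in $\LL$, with constants for $F$, eliminates imaginaries.
\end{theorem}

Conditions (a) and (b) persist in elementary extensions, because $K^\times/(K^\times)^N$ is finite and $k$ has just one extension of each degree.

\begin{remark}\label{rem:constants}
The constants in \cite[Theorem~2.7]{HMR} are a uniformizer and, for each $n$, a tuple $c_n$ from $\OO$ with the following property: for some primitive $n$th root of unity $\zeta_n$, the element
\[
d_n=\sum_{0\le i<[k(\zeta_n):k]}\res(c_{n,i})\,\zeta_n^i
\]
generates $k(\zeta_n)^\times$ modulo $n$th powers. The field $F$ generated by these constants satisfies our hypotheses. Indeed, by Kummer theory $k(\zeta_n,d_n^{1/n})$ has degree $n$ over $k(\zeta_n)$, so it contains the extension of $k$ of degree $n$. This gives (b). For (a), let $n$ be the number of $N$th roots of unity in $k$. As in a finite field, $(k^\times)^N=(k^\times)^n$. Since $\zeta_n\in k$, the element $d_n=\res(c_{n,0})$ generates $k^\times/(k^\times)^N$. By Hensel's lemma, $c_{n,0}$ and the uniformizer generate $K^\times/(K^\times)^N$.
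\end{remark}

Uniformity in $p$ now follows as in \cite[Corollary~2.9]{HMR}.

\begin{corollary}
Let $\phi(x,y)$ be a formula of $\LL$ with the constants of Remark~\ref{rem:constants}. There are a formula $\psi(x,z)$ and an integer $p_0$ with the following property. Take a local field of residue characteristic $p>p_0$, and choose the uniformizer and the $c_n$ for $p\nmid n$ as in that remark. Then $\psi$ defines a function $f$, and $f(x)=f(x')$ if and only if $\forall y\,(\phi(x,y)\leftrightarrow\phi(x',y))$.
\end{corollary}

\begin{proof}
The conditions on the constants are first-order, so Theorem~\ref{thm:PL} and compactness give one $\psi$ that works in all pseudo-local fields. If it failed in local fields of unbounded residue characteristic, it would fail in a pseudo-local ultraproduct of them.
\end{proof}

\subsection{Definable sets}

The following fact is all that we need from the model theory of valued fields.

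\begin{fact}\label{fact:QE}
Let $K$ be $p$-adic or pseudo-local.
\begin{enumerate}
\item[(i)] For each definable $X\subseteq K^n$ there are $f_1,\dots,f_r\in\OO[x]$ and an integer $\ell\geq1$ such that, if $a\in X$ and $f_i(y)\in f_i(a)(1+\mm^\ell)$ for all $i$, then $y\in X$. In the pseudo-local case one can take $\ell=1$.
\item[(ii)] Every definable subset of $\Gamma^s$ is a Boolean combination of inequalities $\lambda\cdot\gamma\geq\alpha$, with $\lambda\in\Z^s$ and $\alpha\in\Gamma$, and of cosets of $N\Gamma^s$ for some $N\geq1$.
\item[(iii)] In the pseudo-local case, every definable subset of $k^n$ is definable in the field $k$.
\end{enumerate}
\end{fact}

For $p$-adic fields, (i) follows from quantifier elimination with power predicates \cite{Mac}, \cite[Theorem~5.6]{PR}, since $1+\mm^\ell$ consists of $N$th powers when $\ell$ is large. Part (ii) is \cite[Theorem~6]{Clu} together with Presburger's quantifier elimination. For pseudo-local fields, all three parts follow from the quantifier elimination theorems of Pas \cite{Pas} and Presburger, as a saturated model has an angular component map. Note that, by (ii), every nonempty definable subset of $\Gamma_{\geq0}$ has a least element.

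\section{Integer-valued polynomials on definable sets}\label{sec:int}

In this section $K$ is $p$-adic or pseudo-local. We begin by finding a vertex of a definable set in the value group. Write $e_1,\dots,e_s$ for the standard basis of $\Z^s$.

\begin{lemma}\label{lem:vertex}
Let $T\subseteq(\Gamma_{\geq0})^s$ be nonempty and definable. There is $\lambda\in(\Z_{>0})^s$ such that the linear forms $\lambda,\lambda+e_1,\dots,\lambda+e_s$ attain their minima on $T$ at a common point.
\end{lemma}

\begin{proof}
Let $V$ be the set of points of $T$ that are not the midpoint of two distinct points of $T$. We claim that $V$ is finite. It is definable, so it is described by finitely many inequalities and by congruences modulo some $N$. If it were infinite, two distinct points of $V$ would satisfy exactly the same ones among these inequalities and be congruent modulo $2N$. Their midpoint would again satisfy exactly these inequalities, and would be congruent to them modulo $N$. It would therefore lie in $V$, contrary to the definition of $V$.

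Each $\lambda\in(\Q_{>0})^s$ attains a minimum on $T$, and the lexicographically least point $\gamma$ where it does so lies in $V$. Indeed, if $\gamma$ were the midpoint of two distinct points of $T$, both would minimize $\lambda$ and one would precede $\gamma$. Hence the finitely many convex cones
\[
C_\gamma=\{\lambda\in(\Q_{>0})^s:\lambda\cdot\gamma\leq\lambda\cdot\delta\text{ for all }\delta\in T\},\qquad\gamma\in V,
\]
cover $(\Q_{>0})^s$. Finitely many hyperplanes cannot do so, so some $C_\gamma$ contains a basis $u_1,\dots,u_s$ of $\Q^s$, which we may take in $\Z^s$. Put $\lambda=M(u_1+\dots+u_s)$ for a large integer $M$. Then $\lambda$ and all the $\lambda+e_i$ are positive combinations of the $u_j$, so they lie in $C_\gamma$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:peak}
Let $X\subseteq\OO^n$ be nonempty and definable, and let $\ell$ be as in Fact~\ref{fact:QE}(i). There are a point $a\in X$, finitely many $h_i\in\Int(X)$ with $h_i(a)=1$, and finitely many $q_j\in K[x]$ vanishing on $X$, such that
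\[
\{y\in K^n: h_i(y)\in1+\mm^\ell\text{ for all }i,\ q_j(y)=0\text{ for all }j\}\subseteq X.
\]
\end{proposition}

\begin{proof}
Take $f_1,\dots,f_r$ as in Fact~\ref{fact:QE}(i). Consider a point of $X$ at which as many $f_i$ as possible are nonzero, and number them so that these are $f_1,\dots,f_s$. By maximality, $q_j=f_1\cdots f_sf_j$ vanishes on $X$ for each $j>s$. Let $X'$ be the subset of $X$ where $f_1\cdots f_s\neq0$, and apply Lemma~\ref{lem:vertex} to
\[
T=\{(v(f_1(x)),\dots,v(f_s(x))):x\in X'\}.
\]
We obtain $\lambda$, and a point $a\in X'$ lying over the common minimizer. Put
\[
h_0=\prod_{i=1}^s\Bigl(\frac{f_i}{f_i(a)}\Bigr)^{\lambda_i},\qquad h_i=h_0\cdot\frac{f_i}{f_i(a)}\quad(1\leq i\leq s).
\]
(If $s=0$, then $X'=X$ and $h_0=1$.) These polynomials equal $1$ at $a$. They have non-negative valuation on $X'$ by the choice of $a$, and they vanish on $X\setminus X'$. So they lie in $\Int(X)$.

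Suppose $y$ satisfies the stated conditions. For $i\leq s$ we have $f_i(y)/f_i(a)=h_i(y)/h_0(y)\in1+\mm^\ell$. In particular $f_1(y)\cdots f_s(y)\neq0$, so for $j>s$ the equation $q_j(y)=0$ gives $f_j(y)=0=f_j(a)$. Hence $y\in X$.
\end{proof}

We now describe $\Int(X)$ in degrees at most $d$ by a matrix and a lattice. Choose monomials $\mu=(\mu_1,\dots,\mu_\rho)$ of degree at most $d$ that form a basis for the functions on $X$ given by polynomials of degree at most $d$. Let $A$ be the matrix over $K$ expressing all monomials of degree at most $d$, as functions on $X$, in this basis. Let $\Lambda\subseteq K^\rho$ be the $\OO$-module generated by $\mu(X)$. We call $(A,\Lambda)$ the \emph{data of $X$ in degree $d$}.

\begin{lemma}\label{lem:data}
The module $\Lambda$ is a lattice, and every automorphism stabilizing $X$ fixes $(A,\Lambda)$. Conversely, suppose that an automorphism $\sigma$ fixes $(A,\Lambda)$, and let $f\in K[x]$ have degree at most $d$. Then:
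\begin{enumerate}
\item[(i)] there is a linear form $L_f$ on $K^\rho$ such that $f=L_f\circ\mu$ on $X\cup\sigma(X)$;
\item[(ii)] if $f$ vanishes on $X$, it vanishes on $\sigma(X)$;
\item[(iii)] $f\in\Int(X)\iff L_f(\Lambda)\subseteq\OO\iff f\in\Int(\sigma(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mu(X)\subseteq\OO^\rho$ spans $K^\rho$. Choose $\rho$ of its elements whose determinant has least valuation. By Cramer's rule they form a basis of $\Lambda$. If $\sigma(X)=X$, then $\sigma$ fixes $A$ and $\Lambda$ because it commutes with monomials.

If $\sigma$ fixes $A$, the relations between monomials given by $A$ hold on $\sigma(X)$ as well as on $X$. This gives (i). If $f$ vanishes on $X$ then $L_f=0$, which gives (ii). Finally, $\mu(\sigma(X))$ generates $\sigma(\Lambda)=\Lambda$, which gives (iii).
\end{proof}

\section{The $p$-adic case}\label{sec:padic}

Let $K$ be $p$-adic, so that each ring $\OO/\mm^\ell$ is finite.

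\begin{lemma}\label{lem:Q}
For each $\ell\geq1$ there is $Q\in K[z]$ that maps $1+\mm^\ell$ into $\OO^\times$ and the rest of $\OO$ into $\mm$.
\end{lemma}

\begin{proof}
Let $R\ni1$ be a set of representatives for $\OO/\mm^\ell$, and put
\[
Q(z)=\prod_{c\in R\setminus\{1\}}\frac{z-c}{1-c}.
\]
Let $z\in\OO$ have representative $c_z$. The elements $z-c$ with $c\in R\setminus\{c_z\}$ represent each nonzero class of $\OO/\mm^\ell$ once, so the sum of their valuations does not depend on $z$. Hence $v(Q(z))=0$ if $c_z=1$, and otherwise $v(Q(z))=v(z-c_z)-v(z-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Qp}]
Let $X$ be a class representing an imaginary $e$. Take $\ell,a,h_i,q_j$ from Proposition~\ref{prop:peak} and $Q$ from Lemma~\ref{lem:Q}, and put $H=\prod_iQ(h_i)$. Let $(A,\Lambda)$ be the data of $X$ in a degree $d$ bounding the degrees of $H$, the $h_i$ and the $q_j$. We claim that $(A,\Lambda)$ codes $e$.

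An automorphism fixing $e$ fixes $(A,\Lambda)$. Conversely, let $\sigma$ fix $(A,\Lambda)$, so that Lemma~\ref{lem:data} applies. Since $H(a)$ is a unit, $H/\pi\notin\Int(X)$, and so $H/\pi\notin\Int(\sigma(X))$. Choose $y\in\sigma(X)$ with $H(y)\notin\mm$. By the same lemma, $q_j(y)=0$ and $h_i(y)\in\OO$ for all $i,j$. Thus every factor $Q(h_i(y))$ of $H(y)$ lies in $\OO$, and none can lie in $\mm$. So $h_i(y)\in1+\mm^\ell$ for all $i$. Proposition~\ref{prop:peak} gives $y\in X$, and $\sigma(e)=e$ by (\ref{eq:class}).
\end{proof}

\section{The asymptotic case}\label{sec:asymp}

Let $K$, $F$ and $k_0$ be as in Theorem~\ref{thm:PL}. Disjoint sets may now have the same integer-valued polynomials: the squares and the non-squares of $\OO^\times$ both give $\OO[x]$. The missing information lies in the reduction of the lattice.

\begin{lemma}\label{lem:reduce}
Let $X$ be a class representing $e$. Let $(A,\Lambda)$ be its data in a sufficiently large degree, and let $Z$ be the image of $\mu(X)$ in $\Lambda/\mm\Lambda$. An automorphism fixes $e$ if and only if it fixes $(A,\Lambda)$ and stabilizes $Z$.
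\end{lemma}

\begin{proof}
Take $a,h_i,q_j$ from Proposition~\ref{prop:peak} with $\ell=1$, and let $d$ bound the degrees of the $h_i$ and $q_j$. The condition is clearly necessary. If $\sigma$ satisfies it, there is $y\in\sigma(X)$ with $\mu(y)-\mu(a)\in\mm\Lambda$. By Lemma~\ref{lem:data}, $q_j(y)=0$ and $h_i(y)-1=L_{h_i}(\mu(y)-\mu(a))\in\mm$. So $y\in X$, and $\sigma(e)=e$.
\end{proof}

It remains to code $Z$ over $\Lambda$.

\subsection{Puiseux series in a pseudo-finite field}

We use four standard results about pure fields.

\begin{fact}\label{fact:psf}
The following hold in characteristic zero.
\begin{enumerate}
\item[(i)] An isomorphism between relatively algebraically closed subfields of pseudo-finite fields is an elementary map \cite{Ax}, \cite[Chapter~20]{FJ}.
\item[(ii)] A field with absolute Galois group $\widehat\Z$ is relatively algebraically closed in some pseudo-finite field \cite{AK}.
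\item[(iii)] A relatively algebraically closed subfield of a pseudo-finite field is algebraically closed in the model-theoretic sense \cite{CH04}.
\item[(iv)] A pseudo-finite field eliminates imaginaries once the coefficients of an irreducible polynomial of each degree are named \cite{HruPAC}, \cite[Proposition~B(3)]{CH99}.
\end{enumerate}
\end{fact}

It follows that the field $k$ eliminates imaginaries over $k_0$. Indeed, by (b) the polynomials in (iv) can be taken over $k\cap k_0\alg$. So an imaginary $e$ of $k$ is definable over $k_0$ from a tuple of $k$ that is algebraic over $k_0e$. The finite set of conjugates of this tuple over $k_0e$ is interdefinable with $e$ over $k_0$, and is coded by symmetric functions.

Let $D=\bigcap_N(k^\times)^N$. This group is divisible: an element of $D$ has, for each $j$, an $N$th root that is a $j!$th power, and one of its finitely many $N$th roots must serve for infinitely many $j$. If $\sigma$ is an automorphism of $K$ and $u\in K^\times$, then by (a) the ratio $\sigma(u)/u$ is an $N$th power for every $N$. Hence
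\begin{equation}\label{eq:D}
\res(\sigma(u)/u)\in D\quad\text{whenever }v(\sigma(u))=v(u).
\end{equation}

Consider the Hahn series field $k((t^{\R}))$, with its $t$-adic valuation $w$ and leading coefficient map $\lc$. For nonzero series, write
\[
a\sim a'\quad\text{if}\quad w(a)=w(a')\text{ and }\lc(a)/\lc(a')\in D.
\]
This equivalence relation respects products and quotients. By (\ref{eq:D}), $\sigma(u)\sim u$ for all $u\in k^\times$.

Fix $\rho\geq1$. Choose $\Q$-linearly independent real numbers $\omega_{ij}$, for $1\leq i\leq j\leq\rho$, that increase with $i$ for each $j$. Let $\tau$ be the upper triangular matrix with entries $\tau_{ij}=t^{\omega_{ij}}$. These entries are algebraically independent over $k$. Let $\Omega$ be the relative algebraic closure of $k(\tau)$ in $k((t^\R))$. It is henselian, with residue field $k$ and divisible value group, so its absolute Galois group is that of $k$. By Fact~\ref{fact:psf}(ii), $\Omega$ is relatively algebraically closed in a pseudo-finite field $k'$. By Fact~\ref{fact:psf}(i), $k\preceq k'$ and every automorphism of $\Omega$ is elementary in $k'$.

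\begin{lemma}\label{lem:extend}
Let $E\subseteq\Omega$ be a finite extension of $k(\tau)$, and let $\varphi$ be an automorphism of $E$ with $\varphi(a)\sim a$ for all $a\in E^\times$. Then $\varphi$ extends to an automorphism of $\Omega$ preserving $w$. In particular, $\varphi$ is elementary in $k'$.
\end{lemma}

\begin{proof}
The group $w(E^\times)$ is free of finite rank. Choose $a_1,\dots,a_s\in E$, with leading coefficient $1$, whose values form a basis of it. The group $G=\{a\in\Omega^\times:\lc(a)\in D\}$ is divisible, by Hensel's lemma and the divisibility of $D$ and $w(\Omega^\times)$. So there are homomorphisms $\alpha,\beta\colon\Q^s\to G$ with $\alpha(e_i)=a_i$ and $\beta(e_i)=\varphi(a_i)$.

Adjoining the $N$th roots $\alpha(e_i/N)$ to $E$ enlarges the value group by index at least $N^s$. This extension therefore has the full degree $N^s$, and $w|_E$ extends uniquely to it. The same holds for $\beta$. Hence $\alpha(q)\mapsto\beta(q)$ extends $\varphi$ to an isomorphism $E(\alpha(\Q^s))\to E(\beta(\Q^s))$ preserving $w$. The field $\Omega$ is an immediate algebraic henselian extension of both fields. As the residue characteristic is zero, it is the henselization of both, and the isomorphism extends to it.
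\end{proof}

\subsection{Coding subsets of $\Lambda/\mm\Lambda$}

The idea is to regard $\tau$ as a generic basis of $\Lambda/\mm\Lambda$. Written in this basis, $Z$ has a code $c$ in $\Omega$, and we record the orders of vanishing of polynomials at $(\tau,c)$.

\begin{proposition}\label{prop:linear}
Let $\Lambda\subseteq K^\rho$ be a lattice and let $Z\subseteq\Lambda/\mm\Lambda$ be definable. There is a countable set of lattices such that an automorphism fixing $\Lambda$ stabilizes $Z$ if and only if it fixes each of them.
\end{proposition}

\begin{proof}
By column operations, $\Lambda=b\,\OO^\rho$ for an upper triangular matrix $b$. Use $b$ to identify $\Lambda/\mm\Lambda$ with $k^\rho$. Then $Z$ is definable in the field $k$, by Fact~\ref{fact:QE}(iii). Since $k$ eliminates imaginaries over $k_0$, there is a $k_0$-definable family $(Z_c)_{c\in C}$ of pairwise distinct sets, with $C\subseteq k^\nu$, that includes every $\GL_\rho(k)$-translate of $Z$. Interpreting these sets in $k'$, we find a unique $c\in C(k')$ with
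\begin{equation}\label{eq:c}
Z=\tau Z_c.
\end{equation}
By Fact~\ref{fact:psf}(iii), $c\in\Omega^\nu$. Let $\xi\in\Omega^{\rho^2+\nu}$ list the columns of $\tau$ followed by $c$, and let $x$ be a tuple of $\rho^2+\nu$ variables. For a $\rho\times\rho$ matrix $g$, put $\tilde g=\diag(g,\dots,g,I_\nu)$, so that $\tilde g\xi$ lists $(g\tau,c)$.

Let $\Lambda_d$ be the set of $P\in K[x]$ of degree at most $d$ with $P(\tilde bx)\in\OO[x]$. Identifying a polynomial with its tuple of coefficients, we regard $\Lambda_d$ as a lattice. Reducing $P(\tilde bx)$ modulo $\mm$ identifies $\Lambda_d/\mm\Lambda_d$ with the space of $f\in k[x]$ of degree at most $d$. For $\gamma\in\R$, let $\Lambda_{d,\gamma}\subseteq\Lambda_d$ be the preimage of the subspace $\{f:w(f(\xi))\geq\gamma\}$. It is a lattice because $\mm$ is principal. For each $d$ these lattices form a finite chain. We show that the $\Lambda_{d,\gamma}$ have the required property.

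Let $\sigma$ fix $\Lambda$. Then $b^{-1}\sigma(b)\in\GL_\rho(\OO)$. Its reduction $g$ is upper triangular, with diagonal entries in $D$ by (\ref{eq:D}). In our coordinates, $\sigma$ sends $Z$ to $gZ^\sigma$, where the superscript means that $\sigma$ is applied to coordinates or coefficients. Likewise $\sigma$ fixes $\Lambda_d$, and acts on $\Lambda_d/\mm\Lambda_d$ through the ring automorphism
\[
f\mapsto f^*,\qquad f^*(x)=f^\sigma(\tilde g^{-1}x),
\]
of $k[x]$. So we must prove that
\begin{equation}\label{eq:goal}
gZ^\sigma=Z\iff w(f^*(\xi))=w(f(\xi))\text{ for all }f\in k[x].
\end{equation}

\emph{Suppose that $gZ^\sigma=Z$.} Let $\varphi$ be the automorphism of $k(\tau)$ that agrees with $\sigma$ on $k$ and sends $\tau$ to $g^{-1}\tau$. Since $\omega_{ij}$ increases with $i$,
\[
\varphi(\tau_{ij})=\sum_{i\leq l\leq j}(g^{-1})_{il}\,\tau_{lj}\sim\tau_{ij}.
\]
The terms of a polynomial in the $\tau_{ij}$ have distinct valuations, so $\varphi(a)\sim a$ for all $a\in k(\tau)^\times$. Extend $\varphi$ to $\Omega$ by Lemma~\ref{lem:extend}. This extension is elementary and fixes $k_0$, so applying it to (\ref{eq:c}) gives $Z^\sigma=g^{-1}\tau Z_{\varphi(c)}$. Thus $Z=\tau Z_{\varphi(c)}$, and $\varphi(c)=c$ by uniqueness. Hence $\varphi(\xi)=\tilde g^{-1}\xi$ and $f^*(\xi)=\varphi(f(\xi))$. As $\varphi$ preserves $w$, the right side of (\ref{eq:goal}) holds.

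\emph{Suppose that the right side of (\ref{eq:goal}) holds.} In particular $f(\xi)=0$ if and only if $f^*(\xi)=0$. So $f(\xi)\mapsto f^*(\xi)$ defines an automorphism $\varphi$ of $E=k(\xi)$. It preserves $w$, agrees with $\sigma$ on $k$, sends $\tau$ to $g^{-1}\tau$ and fixes $c$. We claim that $\varphi(a)\sim a$ for all $a\in E^\times$.

If $w(a)=0$, then $\lc(\varphi(a))=\sigma(\lc(a))$, so the claim holds. It is therefore enough to check it for one element of each finite value $\gamma$ taken by $w$ on $k[\xi]$. Order monomials lexicographically, with $x_1>x_2>\cdots$. Among the $f$ with $w(f(\xi))=\gamma$, choose one whose leading monomial is least. The matrix $\tilde g^{-1}$ is upper triangular with diagonal entries in $D$, and $\sigma(u)\sim u$ on $k^\times$. So the leading term of $f^*$ is $\delta$ times that of $f$, for some $\delta\in D$. The polynomial $f^*-\delta f$ is zero or has a smaller leading monomial, and its valuation at $\xi$ is at least $\gamma$. By the choice of $f$, that valuation exceeds $\gamma$. Hence $f^*(\xi)\sim f(\xi)$, which proves the claim.

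By Lemma~\ref{lem:extend}, $\varphi$ is elementary. Applying it to (\ref{eq:c}) gives $Z^\sigma=g^{-1}\tau Z_c=g^{-1}Z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Given an imaginary $e$, take $A$, $\Lambda$ and $Z$ from Lemma~\ref{lem:reduce}. Then $e$ is coded by the entries of $A$, the lattice $\Lambda$, and the lattices given by Proposition~\ref{prop:linear}.
\end{proof}

\end{document}
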